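# Confinement by heating in coupled $\mathbb Z_2$ lattice gauge theories: existence of the meson gas and its lower boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ising-coupled XXZ chains realize an array of $\mathbb Z_2$ lattice gauge theories with dynamical matter. Simulations of three coupled chains have predicted a confined meson gas at finite temperature and magnetization, without locating its boundaries. Here we prove that this phase exists on the infinite square lattice, at fixed small magnetization $m$ and weak tunneling $t$. It has commensurate long-range order and exponentially decaying string lengths. We also determine its lower boundary to leading order, $T_*=J_y/[4\ln(J_y/t)]$. When $t\to0$ and then $m\to0$, the order parameter tends to one just above $T_*$ and to zero just below it. Heating therefore confines the charges, at a temperature far above the interaction energy between neighboring stripes.

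## I. Introduction

Confinement at a finite density of dynamical charges is hard to establish beyond one dimension. In a single $\mathbb Z_2$ chain, an electric field term binds the charges into mesons [1]. In an array of chains this field can instead be generated by the neighbors, as in Heisenberg–Ising ladders [2]. Confinement is then tied to spontaneous symmetry breaking, which only occurs in the thermodynamic limit.

Grusdt and Pollet predicted such a meson gas in the mixed-dimensional (mixD) $t$–$J_z$ model, using mean-field theory and quantum Monte Carlo [3]. They noted that its commensurate order appears upon heating. Kebrič et al. recently realized a mixD XXZ model with dipolar atoms and predicted the same phase from matrix-product states on $20\times3$ cylinders [4]. Their phase diagram is schematic and leaves the transition temperatures open. Their experiment did not conclusively detect the meson gas.

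Standard rigorous results do not settle the matter. Contour methods give antiferromagnetic order at a fixed field inside the magnetization plateau [5–7], where $m$ vanishes as $T\to0$. Keeping $m$ fixed drives the field to an infinitely degenerate point, at which the Peierls condition fails. Expansions around such points [8] apply below the energy scale at which quantum fluctuations lift the degeneracy, here $t^2/J_y$. The relevant temperatures turn out to be much higher.

In this work we prove that the meson gas exists at fixed $m$, and we locate the temperature below which it is lost. Several ingredients have antecedents. We use Dobrushin's shift argument [5] and local unitary perturbation theory [8]. Anisotropic Ising magnets in a field are known to be related to quantum chains [9]. The chain that appears here was introduced by Fendley, Sengupta and Sachdev, who derived its domain-wall description perturbatively [10]. We connect it to the two-dimensional quantum model with error bounds that hold in infinite volume.

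Section II introduces the model and states the result. Section III constructs the meson gas, and Section IV shows how it is lost on cooling. We conclude in Section V. Two lemmas are proved in the appendices.

## II. The mixed-dimensional XXZ model

### A. Effective lattice gas

We consider the model of Ref. [4] with $J_x^z,J_y>0$,

$$
H=\sum_{\langle ij\rangle_x}\Big[\frac{J_x^\perp}{2}(S_i^+S_j^-+{\rm H.c.})+J_x^zS_i^zS_j^z\Big]-J_y\sum_{\langle ij\rangle_y}S_i^zS_j^z-h\sum_iS_i^z .
$$

Set $n_i=\frac12-S_i^z$, $t=J_x^\perp/2\ge0$, $V=J_x^z$, $U=J_y$ and $\mu=V-h$. After a sublattice rotation, and up to a constant,

$$
H=-tK+V\sum_{\langle ij\rangle_x}n_in_j+\frac U2\sum_{\langle ij\rangle_y}(n_i-n_j)^2-\mu N. \tag{1}
$$

Here $K$ hops hard-core particles along $x$, and $N=\sum_in_i$. The magnetization is $m=\frac12-n$, where $n$ is the density.

An *equilibrium state* is a periodic state of the infinite lattice that minimizes the free energy per site at given $m$. We use the Gibbs variational principle in its standard form [11].

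### B. Mapping to a lattice gauge theory

The $\mathbb Z_2$ electric field is $\tau_{x,y}=2(-1)^xS^z_{x,y}$ [4]. Charges, or partons, sit on the $x$-bonds where $\tau$ changes sign. These are the bonds with occupations $00$ or $11$. Maximal runs of $\tau=-1$ in a chain are strings, and runs of $\tau=+1$ are anti-strings. The order parameter $M$ is the absolute value of the spatial average of $\langle\tau\rangle$.

Averaged over bonds, $\Pr(00)-\Pr(11)=2m$, so the density of strings is at least $m$. If we share $\mu N$ among the $x$-bonds, only bonds with unequal $\tau$ cost energy:

$$
\tfrac U2\ \ (y\text{-bond}),\qquad \tfrac\mu2\ \ (00\text{ bond}),\qquad V-\tfrac\mu2\ \ (11\text{ bond}). \tag{2}
$$

### C. Basic physical mechanisms

The following picture only serves as motivation. At low temperature the particles form long rods along $y$, whose ends have fugacity

$$
\Omega=e^{-\beta U/2}.
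$$

Removing a piece of rod creates a string of length one in each chain it crosses. These are the mesons.

Virtual tunneling makes rods two sites apart repel, with energy per unit length

$$
V_2=\frac{t^2V}{U(2U+V)},\qquad v\equiv\beta V_2 . \tag{3}
$$

This repulsion favors unbound partons. It is weak, but it acts along a length $1/\Omega$. The two mechanisms therefore compete at $v\sim\Omega$, which gives

$$
T_*=\frac{U}{4\ln(U/t)} . \tag{4}
$$

### D. Main result

**Theorem.** Fix $U,V>0$.

**(a) Confinement.** For every $0<m\le1/200$ there is $c>0$ with the following property. If $0<T\le cU$ and $(t/T)^2\le c\,\Omega$, there is an equilibrium state of magnetization $m$ in which

$$
\langle\tau_i\rangle\ge1-140m,\qquad \Pr(\tau=-1\text{ on a given segment of }\ell\text{ sites})\le2(190m)^\ell \tag{5}
$$

for all sites $i$ and all segments of a chain. For each $\theta>1$ and small enough $t$, this covers the whole interval $\theta T_*\le T\le cU$.

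**(b) Loss of order.** For every $\epsilon>0$ there is $m_\epsilon>0$ with the following property. If $0<m\le m_\epsilon$ and $T=\theta T_*$ with $4/5<\theta<1$, then for small enough $t$ every equilibrium state has $M\le\epsilon$.

**(c) Loss of short mesons.** Let $0<m<1/6$ and $\theta<1$. As $t\to0$, the densities of length-one strings and of $11$ bonds tend to zero, uniformly over $0<T\le\theta T_*$ and over all equilibrium states.

In particular, the largest order parameter among the equilibrium states at $T=\theta T_*$ satisfies

$$
M\longrightarrow\begin{cases}1,&\theta>1,\\0,&4/5<\theta<1,\end{cases}
\qquad\text{as }t\to0\text{ and then }m\to0. \tag{6}
$$

The constant $4$ in Eq. (4) is thus sharp.

## III. Meson gas at finite temperature

In this section $m$ is fixed and $o(1)$ refers to $c\to0$. We put $\eta=2(\cosh\beta t-1)$. The hypotheses of (a) give $\Omega=o(1)$ and $\eta=o(\Omega)$.

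### A. Removing tunneling events

Take a finite rectangle $\Lambda$, with $\tau=+1$ outside and no tunneling across its boundary. The Dyson series expresses the partition function as an integral over $\beta$-periodic trajectories of the occupations. A trajectory with $k$ jumps has the positive weight $t^k\exp(-\int H_0)$, where $H_0$ is the diagonal part of $H$. Its time-zero configuration has the distribution of a projective snapshot. Since the chains are open, each bond carries an even number of jumps.

Call a bond *active* if it carries jumps, and call its endpoints active too. All other sites are *static*. A *cluster* is a nearest-neighbor connected component of active sites. Different clusters do not interact.

To *freeze* a cluster, we replace its trajectory by the constant configuration it has at the first time when the energy of the bonds touching it is minimal. Freezing all clusters gives a classical configuration $\sigma$. For a set of sites $Y$, let $F_Y$ be the set of active bonds in the clusters that meet $Y$.

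**Lemma 1.** If the event $G$ depends only on $\sigma$, and $\xi\ge1$ obeys $\xi\eta\le1/60$, then

$$
\mathbb E\big[1_G\,\xi^{|F_Y|}\big]\le e^{4\xi\eta|Y|}\,\Pr(G,\ Y\text{ static}).
$$

*Proof.* Freeze the clusters that meet $Y$. This preserves $\sigma$, makes $Y$ static, and does not increase $\int H_0$.

We now sum over the preimages with a given $F_Y=F$. A jump requires opposite occupations at the two ends of its bond. The jump times therefore determine the trajectory on each run of active bonds, up to exchanging $0$ and $1$. The total weight relative to the frozen trajectory is at most

$$
2^{|F|}\Big[\sum_{k\ge1}\frac{(\beta t)^{2k}}{(2k)!}\Big]^{|F|}=\eta^{|F|}.
$$

Link two bonds if they contain equal or adjacent sites. Each bond has ten neighbors, so at most $(10e)^{k-1}$ connected sets of $k$ bonds contain a given bond. Every component of $F$ meets $Y$, and each site lies on two bonds. Hence

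$$
\sum_F(\xi\eta)^{|F|}\le\Big(1+\frac{2\xi\eta}{1-10e\,\xi\eta}\Big)^{|Y|}\le e^{4\xi\eta|Y|}.\qquad\square
$$

With $\xi=1$, the lemma shows that a site is active with probability at most $4\eta$. Taking $Y=\Lambda$ compares the pressure $p=\lim|\Lambda|^{-1}\ln Z$ with its value at $t=0$:

$$
0\le p-p_{\rm cl}\le4\eta. \tag{7}
$$

### B. Droplets of reversed electric field

For $A\subset\Lambda$, let $\partial A$ be the set of bonds leaving $A$, and let $Y_A$ be the set of their endpoints. Let $G_A$ be the event that $\sigma$ has $\tau=-1$ on the inner endpoints and $\tau=+1$ on the outer ones. Write $E(\partial A)$ for the resulting cost, Eq. (2).

**Lemma 2.** $\Pr(G_A,\ Y_A\text{ static})\le e^{-\beta E(\partial A)}$.

*Proof.* Let $B$ contain the sites of $A$ that are active or have $\tau=+1$. Let $B'$ contain the sites outside $A$ that are active or have $\tau=-1$. On the event considered, $B$ and $B'$ are at distance at least three.

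Translate the occupation trajectory on $B$ by one site along $x$, keep the trajectory on $B'$, and set $\tau=+1$ elsewhere. The translation turns the $\tau=-1$ background of $B$ into a $\tau=+1$ background. The translated set lies in $A$ and is not adjacent to $B'$. All jumps and bond costs are therefore preserved, except that $E(\partial A)$ disappears. The map is injective, which proves the bound. $\square$

Fill the holes of each connected $\tau=-1$ component of $\sigma$, and call the maximal resulting sets *droplets*. Distinct droplets are disjoint and nonadjacent, and $G_A$ holds for any union $A$ of droplets. The boundary of a droplet is a simple closed curve on the dual lattice.

Since $|Y_A|\le2|\partial A|$, Lemmas 1 and 2 assign each droplet the weight

$$
w(A)=e^{-\beta E(\partial A)+8\xi\eta|\partial A|}.
$$

From now on we take

$$
\xi=\frac{16}{(180m)^2},\qquad \delta^2=\frac1{4m}-4,\qquad \mu_m\equiv\delta\,\Omega T\le\mu\le\frac{3V}2 .
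$$

Orient the boundary counterclockwise. On a given dual column, one vertical direction crosses $00$ bonds and the other crosses $11$ bonds. Their weights per step are at most

$$
a_0=e^{-\beta\mu_m/2+8\xi\eta},\qquad a_1=e^{-\beta V/4+8\xi\eta}.
$$

A vertical run, possibly empty, thus has total weight at most $R=(1-a_0)^{-1}+a_1(1-a_1)^{-1}$. A horizontal step has weight $\Omega e^{8\xi\eta}$. Because $\eta=o(\Omega)$, for small $c$ we have

$$
z\equiv(\Omega e^{8\xi\eta}R)^2=\frac4{\delta^2}+o(1)\le17.5\,m. \tag{8}
$$

Consider droplets that contain a given site and whose boundary has $2k$ horizontal steps. Their width is at most $k$. Start the curve at its first crossing of the chain to the right of the site, for which there are at most $k$ choices. There are $\binom{2k}k$ sequences of horizontal steps. Each step is preceded by a vertical run, and the last run is fixed by closure. Therefore, for $r\ge1$ with $4rz<1$,

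$$
\sum_{A\ni i}w(A)\,r^{k(A)}\le\sum_{k\ge1}k\binom{2k}{k}(rz)^k=\mathcal F(rz),\qquad \mathcal F(z)=\frac{2z}{(1-4z)^{3/2}}. \tag{9}
$$

A site with $\tau=-1$ in a snapshot is active or lies in a droplet. Hence $\Pr(\tau_i=-1)\le4\eta+\mathcal F(z)\le70m$, which is the first bound in Eq. (5).

### C. String-length distribution

Suppose that a snapshot has $\tau=-1$ on a segment $I$ of length $\ell$. Scan $I$ from the left. If the current site lies in a droplet, record the droplet and move to the first column beyond it. Otherwise the site is active, so record it and advance by one. The total advance is at least $\ell$.

Fix a record with $j$ active sites, and let $A$ be the union of its droplets. For $Y=I\cup Y_A$ we have $|F_Y|\ge j/2$. By Lemmas 1 and 2, the record has probability at most

$$
e^{4\xi\eta\ell}\,\xi^{-j/2}\prod_{\text{recorded }A'}w(A').
$$

Insert a factor $r=1/(180m)$ for each unit of advance, and sum over records using Eq. (9). This gives

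$$
\Pr(\tau=-1\text{ on }I)\le e^{4\xi\eta\ell}\,r^{-\ell}\sum_{k\ge1}\big[r\xi^{-1/2}+\mathcal F(rz)\big]^k .
$$

Here $r\xi^{-1/2}=1/4$ and $\mathcal F(rz)\le\mathcal F(17.5/180)<0.41$, so the sum is below $2$. For small $c$ we also have $e^{4\xi\eta}\le19/18$. The second bound in Eq. (5) follows.

### D. Fixing the magnetization

It remains to show that the allowed range of $\mu$ reaches magnetization $m$. Consider first $t=0$ on a torus, at $\mu'=\delta'\Omega T$ with $\delta'^2=\delta^2+\frac14$.

Conditioned on all other columns, a column is a ferromagnetic Ising chain with local chemical potentials at most $\mu'$. By the FKG inequality [12], its vacancy probability is at least the value $q$ for an isolated column. The $2\times2$ transfer matrix gives

$$
q=\frac12\Big(1-\frac{\delta'}{\sqrt{\delta'^2+4}}\Big)+o(1)\ge\frac1{\delta'^2+3}+o(1).
$$

For patterns along a chain, at classical magnetization $m_{\rm cl}$, it follows that

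$$
2m_{\rm cl}+\Pr(11)=\Pr(00)\ge\Pr(000)\ge q\Pr(010)\ge q\big[\tfrac12-m_{\rm cl}-2\Pr(11)\big].
$$

The classical pressure is nonnegative, and at $V=0$ it is at most $\beta\mu'+\ln2$. Convexity in $V$ thus gives $\Pr(11)\le(\beta\mu'+\ln2)/(\beta V)=o(1)$. Consequently

$$
m_{\rm cl}\ge\frac1{4\delta'^2+14}-o(1)=\frac m{1-m}-o(1).
$$

By Eq. (7) and convexity in $\mu$, any equilibrium density of the quantum model at $\mu_m$ is at most

$$
\frac{p(\mu')-p(\mu_m)}{\beta(\mu'-\mu_m)}\le\frac12-m_{\rm cl}+\frac{4\eta}{(\delta'-\delta)\Omega}<\frac12-m .
$$

At $\mu=V$, spin-flip symmetry makes $\frac12$ an equilibrium density. Hence $\frac12-m$ lies between the one-sided derivatives of $p/\beta$ at some $\mu_*\in(\mu_m,V]$.

Average the finite-volume states over translations in $2\mathbb Z\times\mathbb Z$, and let $\Lambda$ grow. Do this at points of differentiability of $p$ that approach $\mu_*$ from either side. The limits are equilibrium states whose densities are the two one-sided derivatives, and both obey Eq. (5). A convex combination has magnetization exactly $m$.

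Finally, $(t/T)^2/\Omega$ decreases with $T$. At $T=\theta T_*$ we have $\Omega=(t/U)^{2/\theta}$, so this ratio tends to zero with $t$ when $\theta>1$. This proves (a).

## IV. Deconfinement on cooling

### A. Effective classical model

We will use second-order perturbation theory twice, in the following form. A *move* $K_b$ is a real symmetric local operator that maps each configuration either to zero or, with amplitude one, to a single other configuration.

**Lemma 3.** On a periodic lattice $\Lambda$, let $H_0$ be diagonal and of finite range. Let $D$ count the occurrences of finitely many local patterns, called defects, and let $K=\sum_bK_b$ be a sum of moves. All three are translation invariant. Suppose that any move made sufficiently far from all defects creates a defect and raises $H_0$ by at least a fixed positive amount. Then there is an anti-Hermitian $S$ such that, for small $\lambda>0$,

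$$
\pm\big[e^S(H_0-\lambda K)e^{-S}-H_0-\lambda^2H_2\big]\le C\lambda D+C\lambda^3|\Lambda|. \tag{10}
$$

The operator $S$ is a sum of local terms of norm $O(\lambda)$, each built from one move and diagonal operators. The operator $H_2$ is a sum of bounded local terms and preserves the positions of all defects. Away from defects it is the usual second-order effective Hamiltonian.

The proof is in Appendix A. By locality, conjugation with $e^S$ changes any sum of bounded local terms by $O(\lambda|\Lambda|)$ in norm.

We first apply the lemma to Eq. (1) with $\lambda=t$. The defects are the unequal $y$-bonds and the $11$ bonds. Since $S$ commutes with $N$, the constants do not depend on $\mu$.

A hop out of a straight rod costs $2U$, or $2U+V$ if the particle lands next to another rod. A second hop can remove the resulting defects only by reversing the first. Thus, up to $O(t^2)D$,

$$
t^2H_2=-\frac{t^2}UN+2t^2\Big(\frac1{2U}-\frac1{2U+V}\Big)\sum_{x,y}n_{x,y}n_{x+2,y},
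$$

which yields Eq. (3). Up to $Ct^3|\Lambda|$, the transformed Hamiltonian therefore lies between two classical ones. These contain $V_2$ and have couplings $U_\pm=U\pm Ct$ and $V_\pm=V\pm Ct$.

Let $\mathcal O$ be the sum of all translates of a diagonal local observable $O$ supported in one chain. Add a source $s\mathcal O$, with $s\ge0$, to $-\beta H$. Write $\beta(\mu+t^2/U)=3v+u$, and let $\tilde p(u,s)$ be the pressure minus $v$. For any equilibrium state of density $n$, the variational principle gives

$$
s\langle O\rangle\le\big[\tilde p(u,s)-un\big]-\inf_{u'}\big[\tilde p(u',0)-u'n\big], \tag{11}
$$

where $\langle O\rangle$ is spatially averaged.

The two classical models have transfer matrices between successive chains of length $L$,

$$
\mathcal T_\pm(\mathbf n,\mathbf n')=e^{-\Phi_\pm(\mathbf n)/2}\,\Omega_\pm^{|\mathbf n-\mathbf n'|}\,e^{-\Phi_\pm(\mathbf n')/2},\qquad\Omega_\pm=e^{-\beta U_\pm/2}.
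$$

From here on, $N$, $\mathcal O$ and the pattern counts $\#$ refer to one chain. The identity $\sum_xn_xn_{x+2}-3N+L=\#000-2\,\#11+\#111$ gives

$$
\Phi_\pm=v(\#000-2\,\#11+\#111)+\beta V_\pm\,\#11-uN-s\mathcal O, \tag{12}
$$

where we dropped the constant $-vL$ that was removed in $\tilde p$. Monotonicity of ${\rm Tr}\exp$ now implies, as $L\to\infty$,

$$
\frac{\ln\|\mathcal T_+\|}L-C(\beta t^3+st)\le\tilde p(u,s)\le\frac{\ln\|\mathcal T_-\|}L+C(\beta t^3+st). \tag{13}
$$

### B. Disappearance of short mesons

Define $D'=\#000+\#11$. Configurations with $D'=0$ are those in which successive particles are separated by gaps of $2$ or $3$. They realize every density between $1/3$ and $1/2$.

Choose $\mathcal O=D'$, $s=v/2$ and $u=0$. Then $\Phi_-\ge0$ for small $t$, so $\|\mathcal T_-\|\le(1+\Omega_-)^L$. Conversely, a diagonal element of $\mathcal T_+$ with $D'=0$ shows that the infimum in Eq. (11) is at least $-C\beta t^3$. We obtain

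$$
\Pr(000)+\Pr(11)\le C\Big(t+\frac{\Omega_-}v\Big).
$$

The right side increases with $T$, and it tends to zero at $T=\theta T_*$ for $\theta<1$. A string of length one is a pattern $000$ or $111$. This proves (c).

### C. Reduction to a blockade chain

Now fix $m$, set $T=\theta T_*$ with $4/5<\theta<1$, and let $t\to0$. Define $\Gamma=\Omega^2/(2v)$. Since $\Omega=(t/U)^{2/\theta}$,

$$
v\to0,\qquad\beta t\to0,\qquad\Omega/v\to0,\qquad\beta t^3=o(\Gamma). \tag{14}
$$

Only the last relation needs $\theta>4/5$. Let $X_x$ flip site $x$, and put $P_x=1-n_x$. The chain of Ref. [10] takes the form

$$
\mathsf h(\Omega)=vD'-\Omega\sum_xP_{x-1}X_xP_{x+1}-uN-s\mathcal O .
$$

*Upper bound.* Let $|u|,s=O(\Gamma)$. By Eq. (12),

$$
\Phi_-\ge\Phi'\equiv vD'+\sqrt v\,\#11-uN-s\mathcal O .
$$

One flip changes $\Phi'$ by at most $C\sqrt v$. Set $\Omega'=\Omega_-e^{C\sqrt v/2}=\Omega(1+o(1))$.

In the Dyson series of $\langle\mathbf n|\exp(-\Phi'+\Omega'\sum_xX_x)|\mathbf n'\rangle$, keep only the paths that flip each of the $k$ differing sites once and make no other flips. Their total amplitude is $\Omega'^k$. Along them, $\Phi'$ is at most $\frac12[\Phi'(\mathbf n)+\Phi'(\mathbf n')]+\frac12Ck\sqrt v$. This matrix element therefore dominates $\mathcal T_-(\mathbf n,\mathbf n')$.

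For flips at a site with an occupied neighbor, we use the $2\times2$ inequality

$$
-\Omega'X_x\ge-\tfrac12\sqrt v\,n_x-2\Omega'^2/\sqrt v .
$$

The first term is absorbed by $\sqrt v\,\#11$, and the second is $o(\Gamma)$. Hence

$$
\tilde p(u,s)\le-\lim_{L\to\infty}\frac{\min{\rm spec}\,\mathsf h(\Omega')}L+o(\Gamma). \tag{15}
$$

*Lower bound.* Write $1+\Omega_+X=(1-\Omega_+^2)^{1/2}e^{\Omega''X}$, where $\Omega''=\Omega(1+o(1))$. Segal's inequality states that $\|e^{A/2}e^Be^{A/2}\|\ge\|e^{A+B}\|$ for Hermitian matrices [13]. For $s=0$, all $u$, and all normalized states $\psi$ without $11$ bonds, it gives

$$
\tilde p(u,0)\ge-\lim_{L\to\infty}\frac{\langle\psi|\mathsf h(\Omega'')|\psi\rangle}L-o(\Gamma). \tag{16}
$$

The error is uniform in $u$.

### D. Loss of commensurate order

We apply Lemma 3 again, now with $H_0=D=D'$ and moves $P_{x-1}X_xP_{x+1}$. The small parameter is $\Omega'/v$ or $\Omega''/v$.

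Away from defects, the only possible move removes a particle between gaps $d,d'\in\{2,3\}$. It costs $d+d'-3$. Reinserting the particle either restores the configuration or exchanges the gaps $23\leftrightarrow32$.

Label the $N$ gaps by $j$. Set $q_j=1$ for a gap of $3$, which is a parton, and $q_j=0$ otherwise. With $Q=\sum_jq_j$ we have $L=2N+Q$. On a defect-free ring, $2H_2$ has diagonal entries $-2,-1,-\frac23$ for neighboring gaps $22,23,33$, and hopping amplitude $-1$. In agreement with Ref. [10],

$$
2H_2=\mathcal W_{1/3}-2N,\qquad \mathcal W_\Delta=\sum_j\big[q_j+q_{j+1}-(\sigma_j^+\sigma_{j+1}^-+{\rm H.c.})-2\Delta q_jq_{j+1}\big]. \tag{17}
$$

Passing to gap variables preserves the lowest eigenvalue in each sector, also in the presence of the source below. Indeed, the Perron–Frobenius vector on the ring of $N$ gaps is invariant under cyclic shifts. It therefore defines a positive eigenvector in the original variables.

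To measure the order, fix an integer $\ell$. For an occupied site $x$, let $x=x_0<x_1<\dots$ be the successive particle positions, and put

$$
O_x=n_x\Big[\frac1\ell\sum_{j=0}^{\ell-1}(-1)^{x_j-x}\Big]^2\quad\text{if }x_{\ell-1}\le x+3\ell .
$$

In all other cases put $O_x=n_x$. This observable is local. On a long interval, $|\sum_x(-1)^xn_x|\le\sum_x\sqrt{O_x}+O(\ell)$. The Cauchy–Schwarz inequality then gives

$$
M^2\le4\langle O\rangle. \tag{18}
$$

In gap variables, $O$ is an average of parity strings $\prod_j(1-2q_j)$. The parton density is $\rho=Q/N=4m/(1-2m)$. Let $e_0(\rho)=2\rho-\frac2\pi\sin\pi\rho$ be the ground-state energy per site of $\mathcal W_0$, and let $\nu=2-2\cos\pi\rho$.

**Lemma 4.** Given $\epsilon'>0$, for every sufficiently small $\rho>0$ there are $\ell$ and $s'>0$ such that, in all sectors $Q$,

$$
\mathcal W_{1/3}-\nu Q-s'\mathcal O\ge-N\kappa-o(N),\qquad\kappa=\nu\rho-e_0(\rho)+\epsilon's' .
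$$

The proof is in Appendix B. We now choose $s=\Gamma s'$ and $u=-\Gamma(2+2\nu+\kappa)$. Lemma 3 and Eq. (14) give

$$
e^S\mathsf h(\Omega')e^{-S}\ge\frac v2D'+\mathcal G-o(\Gamma)L,\qquad\mathcal G=2\Gamma H_2-uN-s\mathcal O .
$$

On defect-free rings, Eq. (17) and Lemma 4 imply $\mathcal G\ge\Gamma\nu L-o(L)$.

Defects lower this bound by at most $C\Gamma$ each. To see this, fix their positions and drop the terms of $\mathcal G$ within a fixed distance of them. What remains acts on separate defect-free segments with frozen ends. Each segment has energy at least $\Gamma\nu$ times its length, minus $C\Gamma$. Otherwise, copies of it joined by short sequences of gaps $2$ and $3$ would violate the bound for rings.

Since $v\gg\Gamma$, the term $vD'/2$ absorbs these losses. Equation (15) becomes

$$
\tilde p(u,s)\le-\Gamma\nu+o(\Gamma). \tag{19}
$$

In Eq. (16) we take $\psi=e^{-S}\psi_0$, where $\psi_0$ is a defect-free ground state of $H_2$ at density $n\pm\zeta$. These states have no $11$ bonds, because the moves create none. Their densities are $n\pm\zeta+o(1)$, so a convex combination of the two bounds has density exactly $n$. Use $\mathcal W_{1/3}\le\mathcal W_0$, and let $\zeta\to0$ after $t\to0$. This yields

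$$
\inf_{u'}\big[\tilde p(u',0)-u'n\big]\ge-\Gamma n\,[e_0(\rho)-2]-o(\Gamma). \tag{20}
$$

Insert Eqs. (19) and (20) into Eq. (11). With $1-2n=\rho n$, we find

$$
s'\langle O\rangle\le n\,[\kappa-\nu\rho+e_0(\rho)]+o(1)=n\epsilon's'+o(1).
$$

By Eq. (18), $M^2\le2\epsilon'+o(1)$ for every equilibrium state. The choice $\epsilon'=\epsilon^2/4$ proves (b).

## V. Discussion and Conclusion

We have shown that the meson gas of Ref. [4] is a thermodynamic phase of the two-dimensional quantum model, without a mean-field decoupling of the chains. Its lower boundary is given by Eq. (4). To leading order it depends on neither $J_x^z$ nor $m$, and it vanishes only logarithmically with the tunneling.

The two sides of $T_*$ can be distinguished in snapshots. Above $T_*$, Eq. (5) bounds the mean string length by a constant, and a fraction $1-O(m)$ of the strings has length one. Just below $T_*$, such strings disappear as $t\to0$. Parts (b) and (c) then imply that strings and anti-strings both have mean length close to $1/(2m)$ for small $m$.

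The theorem has limits. It concerns weak tunneling and small magnetization, and does not reach the values $J_x^\perp/J_x^z=0.4$ and $m\approx0.15$ simulated in Ref. [4]. Part (b) makes $M$ arbitrarily small but does not show that it vanishes at fixed $m$ and $t$. Nor does it identify the phase below $T_*$. The analysis of Ref. [10] suggests that a disordered gas and a floating phase lie between the meson gas and the pinned super-stripes.

Dipolar tails are not included. We expect a direct repulsion between rods to add to $V_2$ and raise the lower boundary, which would account for the fragility of the meson gas in the experiment. A proof for the full dipolar interaction remains open.

## Appendix A: Proof of Lemma 3

Let $\Pi_b$ project onto configurations with no defect within a sufficiently large fixed distance of $b$. On its range, let $E_b$ be the energy cost of the move. By hypothesis, $\Pi_bK_b\Pi_b=0$. Define

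$$
A_b=K_b\Pi_b,\qquad s_b=A_bE_b^{-1}-E_b^{-1}A_b^\dagger,\qquad S=-\lambda\sum_bs_b .
$$

Then $[S,H_0]=\lambda K^{\rm r}$, where $K^{\rm r}=\sum_b(A_b+A_b^\dagger)$. The remaining moves are

$$
K^0=K-K^{\rm r}=\sum_b(1-\Pi_b)K_b(1-\Pi_b),
$$

so $\pm K^0\le CD$. Taylor's formula gives

$$
e^S(H_0-\lambda K)e^{-S}=H_0-\lambda K^0+\lambda^2\sum_bB_b+O(\lambda^3|\Lambda|),\qquad B_b=[s_b,K^0+\tfrac12K^{\rm r}].
$$

The remainder is an integral of unitary conjugates of nested commutators of local terms, which gives the stated norm bound.

Let $\Pi_b'$ exclude defects from a larger neighborhood of $b$. Choose it to cover the support of $B_b$, all patterns overlapping that support, and the projectors $\Pi_{b'}$ of the moves that enter $B_b$. The Cauchy–Schwarz inequality gives

$$
\pm\lambda^2(B_b-\Pi_b'B_b\Pi_b')\le C\lambda(1-\Pi_b')+C\lambda^3 .
$$

Since $\sum_b(1-\Pi_b')\le CD$, Eq. (10) follows with $H_2=\sum_b\Pi_b'B_b\Pi_b'$. The relevant terms of $K^0$ annihilate the range of $\Pi_b'$. Therefore

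$$
H_2=-\frac12\sum_b\sum_{b'\text{ near }b}\Pi_b'\big(E_b^{-1}K_bK_{b'}+K_{b'}K_bE_b^{-1}\big)\Pi_b' .
$$

This is the usual second-order expression. Each term acts inside a defect-free region and leaves it defect-free. $\square$

## Appendix B: Proof of Lemma 4

It suffices to prove the inequality per site for translation-invariant states of the infinite chain. Indeed, translation-averaged ground states on rings have such states as limit points.

### 1. Energy

We use the theorem of Yang and Yang [14] on rings of even length $N$. For $0\le\Delta<1$ and $Q\le N/2$, the lowest eigenvalue of $\mathcal W_\Delta$ is $\sum_j(2-2\cos k_j)$. The momenta are real and solve

$$
Nk_j=2\pi I_j-\sum_l\Theta(k_j,k_l),\qquad \Theta(k,k')=2\arctan\frac{\Delta\sin\frac{k-k'}2}{\cos\frac{k+k'}2-\Delta\cos\frac{k-k'}2},
$$

with $I_j=-\frac{Q-1}2,\dots,\frac{Q-1}2$ and $|\Theta|\le\pi$.

Take $\Delta=2/3$ and small $x=Q/N$. Boundedness of $\Theta$ gives $k_j=O(x)$. Since $\Theta$ is smooth and vanishes at the origin, it follows that $k_j=2\pi I_j/N+O(x^2)$. The energy per site is thus $e_0(x)+O(x^4)$.

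For larger $x$, note that $\mathcal W_1\ge0$ bond by bond, so $\mathcal W_{2/3}\ge\frac13\mathcal W_0$. Also, $e_0(x)$ is bounded below by a positive multiple of $x^3$, while $\nu\le\pi^2\rho^2$. Only sectors with $x=O(\rho)$ can therefore make $\mathcal W_{2/3}-\nu Q$ negative at order $N$. Hence

$$
\mathcal W_{2/3}-\nu Q\ge N\,[e_0(\rho)-\nu\rho-C\rho^4]-o(N).
$$

Introduce Jordan–Wigner fermions $c_j$. A translation-invariant state has a momentum distribution $0\le n(k)\le1$. Let $\chi$ be the indicator of the Fermi sea $|k|<\pi\rho$, and define

$$
\mathcal E=\int\frac{dk}{2\pi}\,|2-2\cos k-\nu|\;|n(k)-\chi(k)| .
$$

Per site, $\langle\mathcal W_0-\nu Q\rangle=e_0(\rho)-\nu\rho+\mathcal E$. Because $\mathcal W_{1/3}=\frac12(\mathcal W_0+\mathcal W_{2/3})$, we obtain per site

$$
\langle\mathcal W_{1/3}-\nu Q\rangle\ge e_0(\rho)-\nu\rho-C\rho^4+\tfrac12\mathcal E. \tag{B1}
$$

### 2. Parity strings

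We show that a long parity string has a small expectation value whenever $\mathcal E\ll\rho^3$. The idea is to find one orbital inside the Fermi sea that the string maps outside it.

The function $g(x)=|x|^{-1/2}e^{-i\pi\,{\rm sgn}(x)/4}$ has only negative frequencies, while ${\rm sgn}(x)g(x)$ has only positive ones. This follows from

$$
\int_0^\infty x^{-1/2}e^{-ikx}\,dx=\sqrt{\pi/|k|}\;e^{-i\pi\,{\rm sgn}(k)/4}.
$$

Restrict both functions to $1<|x|<B$. Their squared norms are then $2\ln B$. On the previously absent half-line of frequencies, each transform is bounded by

- $C\sqrt B$ for $|k|<1/B$;
- $C+C/(|k|\sqrt B)$ for $1/B<|k|<1$;
- $C/|k|$ for $|k|>1$.

The middle bound comes from estimating the removed parts, and the other two are direct. The squares of these bounds have integrals bounded uniformly in $B$.

Fix $\zeta>0$. By taking $B$ large, smoothing and dilating, we obtain $k_0>0$ and a normalized $g\in C_c^\infty(\mathbb R\setminus\{0\})$ with two properties. The transform of $g$ has weight less than $\zeta$ outside $[-1,-k_0]$. The transform of ${\rm sgn}(x)g$ has weight less than $\zeta$ outside $[k_0,\infty)$.

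Define normalized lattice orbitals

$$
f_j\propto e^{i\pi\rho j}g(\rho j),\qquad f'_j=-{\rm sgn}(j)f_j .
$$

For small $\rho$, Poisson summation shows that $\hat f$ has weight at least $1-2\zeta$ in $[\pi\rho-\rho,\pi\rho-k_0\rho]$. Likewise, $\hat f'$ has weight at least $1-2\zeta$ in $[\pi\rho+k_0\rho,\pi]$. Both squared transforms are bounded by $C_\zeta/\rho$. On these two intervals, $|2-2\cos k-\nu|\ge\rho^2/C_\zeta$. The projectors $n_f=c^\dagger(f)c(f)$ and $n_{f'}$ therefore satisfy

$$
\langle1-n_f\rangle,\ \langle n_{f'}\rangle\le2\zeta+C'_\zeta\,\mathcal E/\rho^3 .
$$

Let $\mathcal P=\prod_{j=1}^r(1-2q_j)$, with $r$ larger than the radius of the support of $f$. Then $\mathcal Pn_f\mathcal P=n_{f'}$, so $\mathcal P=n_{f'}\mathcal P+\mathcal P(1-n_f)$. The Cauchy–Schwarz inequality gives

$$
|\langle\mathcal P\rangle|\le\sqrt{\langle n_{f'}\rangle}+\sqrt{\langle1-n_f\rangle}\le\frac{\epsilon'}4+C_{\epsilon'}\frac{\mathcal E}{\rho^3}.
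$$

In the last step we chose $\zeta$ small and used $\sqrt y\le a+y/a$ for $a>0$.

Choose $\ell$ so large that at most a fraction $\epsilon'/4$ of the $\ell^2$ parity strings in $O$ is too short for this bound. Then, per site of the gap chain,

$$
\langle\mathcal O\rangle\le\frac{\epsilon'}2+C_{\epsilon'}\frac{\mathcal E}{\rho^3}. \tag{B2}
$$

Set $s'=\rho^3/(2C_{\epsilon'})$, and subtract $s'$ times Eq. (B2) from Eq. (B1). The terms containing $\mathcal E$ cancel. For small $\rho$ we have $C\rho^4\le\epsilon's'/2$, which proves the lemma. $\square$
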